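\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\transenum}{\textsc{Trans-Enum}}
\newcommand{\domenum}{\textsc{Dom-Enum}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trim}{trim}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\prev}{prev}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tp}{top}

\title{Enumerating minimal dominating sets in graphs without houses and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castelo, Defrain, and Gomes showed that the minimal dominating sets of a chordal bipartite graph can be listed with polynomial delay and space. We extend their theorem in two directions. First, triangles may be allowed: the same holds for all (house, hole)-free graphs, a class that contains both chordal and chordal bipartite graphs. Second, long cycles may be allowed: it holds for all graphs with no induced cycle of length $3$, $5$, $6$, $7$, or $8$. This covers bipartite graphs without induced $6$-cycles and $8$-cycles, where the previous algorithm, due to Kant\'e, Khoshkhah, and Pourmoradnasseri, runs in incremental-polynomial time. Both results come from a single algorithm.

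\vskip5pt\noindent\textbf{Keywords:} algorithmic enumeration, minimal dominating sets, (house, hole)-free graphs, chordal bipartite graphs, reverse search, polynomial delay.
\end{abstract}

\section{Introduction}

A \emph{transversal} of a hypergraph is a set of vertices that meets all its edges. Listing the inclusion-wise minimal ones is the problem \transenum{}, which arises throughout logic, databases, and data mining. As the list can be exponentially long, the usual goal is \emph{output-polynomial time}, that is, time polynomial in the combined size of the input and the output. A stronger guarantee is \emph{incremental-polynomial time}, where the first $i$ solutions are found in time polynomial in $i$ and the input size. Stronger still is \emph{polynomial delay}, where the algorithm never works for more than polynomially many steps without printing a new solution or halting. Fredman and Khachiyan~\cite{FK96} solved \transenum{} in output-quasi-polynomial time. Kobayashi, Kurita, and Wasa~\cite{KKW26} recently proved that output-polynomial time is impossible under the Exponential Time Hypothesis (ETH). Under its strong form, Mary~\cite{Mar26} ruled out polynomial delay even for edges of size at most four.

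A \emph{dominating set} of a graph is a transversal of its closed neighborhoods, and \domenum{} asks for the list of all minimal ones. This special case is as hard as \transenum{}, already on cobipartite graphs~\cite{KLMN14}. Efficient algorithms must therefore use the structure of the graph, and many of them do so by restricting its induced cycles.

Chordal graphs admit polynomial delay and space by a theorem of Kant\'e, Limouzy, Mary, Nourine, and Uno~\cite{KLMNU15}. For \emph{chordal bipartite} graphs, whose induced cycles all have length four, Golovach, Heggernes, Kant\'e, Kratsch, and Villanger~\cite{GHKKV16} obtained incremental-polynomial time. Their result was then improved as follows.

\begin{theorem}[Castelo, Defrain, and Gomes \cite{CDG25}]\label{thm:cdg}
\domenum{} can be solved with polynomial delay and space in chordal bipartite graphs.
\end{theorem}

The algorithms for these two classes are quite different: one works on a clique tree, and the other on a weak-simplicial elimination ordering. Yet the classes have a classical common generalization. A \emph{hole} is an induced cycle of length at least five, and the \emph{house} is the $5$-cycle with exactly one chord. The (house, hole)-free graphs include all chordal, distance-hereditary, and HHD-free graphs, and their triangle-free members are exactly the chordal bipartite graphs. We know of no output-polynomial algorithm for this class.

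Another line of work forbids only short cycles. Kant\'e, Khoshkhah, and Pourmoradnasseri~\cite{KKP18} solved \transenum{} with polynomial delay when the incidence graph has no induced $C_6$ or $C_8$. For \domenum{} they deduced polynomial delay in graphs of girth at least nine, but only incremental-polynomial time in bipartite graphs with no induced $C_6$ or $C_8$. The ordering behind Theorem~\ref{thm:cdg} does not help there, since only chordal bipartite graphs have one. General bipartite graphs admit output-polynomial time~\cite{BDHPR20}, and polynomial delay is open~\cite{CDG25,KKW26}.

This suggests two ways to strengthen Theorem~\ref{thm:cdg}.

\begin{question}\label{qu:hh}
Does \domenum{} admit polynomial delay in (house, hole)-free graphs?
\end{question}

\begin{question}\label{qu:short}
Does \domenum{} admit polynomial delay in bipartite graphs with no induced $C_6$ or $C_8$?
\end{question}

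\myparagraph{Our results and techniques.}
We answer both questions positively, the second without assuming that the graph is bipartite.

\begin{theorem}\label{thm:main}
\domenum{} can be solved with polynomial delay and space in
\begin{enumerate}
\item[(i)] (house, hole)-free graphs; and
\item[(ii)] graphs with no induced $C_3$, $C_5$, $C_6$, $C_7$, or $C_8$.
\end{enumerate}
\end{theorem}

Each item strictly extends Theorem~\ref{thm:cdg}, and the chordal bipartite graphs are exactly the intersection of the two classes. Item~(i) also contains the result on chordal graphs, and item~(ii) the result on girth nine. We do not settle the case of all bipartite graphs, and we make no attempt to optimize the degree of the delay.

Our starting point is the \emph{flipping method} of Golovach, Heggernes, Kratsch, and Villanger~\cite{GHKV15}; see~\cite{BDMN20} for a polynomial-space version. It moves a solution towards a maximal independent set by trading a non-isolated vertex for some of its private neighbors. The trade can make many other vertices redundant, so there can be exponentially many ways to undo it. We postpone the flip. The vertices that it would make redundant are first replaced through small steps, each of which has polynomially many inverses and decreases a lexicographic potential. A step concerns the neighborhood of one vertex, as in the sequential method of Eiter, Gottlob, and Makino~\cite{EGM03}. We show that the choices in this neighborhood are the minimal transversals of a hypergraph of the kind studied in~\cite{KKP18}. When the graph has triangles, this is true only if the flipped vertex is well chosen, and we construct an ordering of the edges that makes the choice.

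\myparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exchange} proves the exchange lemma behind each step and applies it to hypergraphs. The ordering of the edges is built in Section~\ref{sec:ranking}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:algo}. Sections~\ref{sec:limits} and~\ref{sec:discussion} contain limitations and open problems.

\section{Preliminary notions}\label{sec:prelim}

\myparagraph{Graphs.}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $N[S]=\bigcup_{v\in S}N[v]$, and $N(S)=N[S]\setminus S$. The sets $X\cup\{v\}$ and $X\setminus\{v\}$ are abbreviated to $X+v$ and $X-v$.

Let $\cC$ be the class of graphs with no induced house, $C_5$, $C_6$, $C_7$, or $C_8$. It contains both classes of Theorem~\ref{thm:main}. Call a $5$-cycle \emph{bad} if it has at most one chord. A graph in $\cC$ has no bad cycle, a fact that we use constantly. For instance, the cycle $qszz's'$ gives the following.

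\begin{proposition}\label{prop:indep}
Let $G\in\cC$, let $z,z'\notin N[q]$, and let $s,s'\in N(q)$ satisfy $s\in N(z)\setminus N(z')$ and $s'\in N(z')\setminus N(z)$. Then $z$ and $z'$ are not adjacent.
\end{proposition}

\myparagraph{Orders.}
Vertex sets are linearly ordered. For distinct subsets $S,S'$ of a finite linearly ordered set, we write $S\prec S'$ if the largest element of the symmetric difference $S\triangle S'$ lies in $S'$. This is a linear order on subsets, and it extends strict inclusion.

\myparagraph{Domination.}
Let $B,X\subseteq V(G)$; we do not require $X\subseteq B$. The set $X$ \emph{dominates} $B$ if $B\subseteq N[X]$. A \emph{private neighbor} of $x\in X$ in $B$ is a vertex $p\in B$ with $N[p]\cap X=\{x\}$, possibly $x$ itself. A set that dominates $B$ is a \emph{minimal dominating set of $B$} exactly when each of its vertices has a private neighbor in $B$. A \emph{solution} is a minimal dominating set of $V(G)$. The independent solutions are the maximal independent sets of $G$.

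If $W$ dominates $B$, let $\trim_B(W)$ be obtained by scanning $W$ in decreasing order and deleting each vertex whose removal leaves $B$ dominated. When $w$ is examined, all smaller vertices of $W$ are still present and all larger ones have been decided. Induction along the scan therefore gives the next statement.

\begin{proposition}\label{prop:trim}
A set $X\subseteq W$ equals $\trim_B(W)$ if and only if $X$ dominates $B$ and every $x\in X$ has a private neighbor in $B$ that is dominated by no vertex of $W$ smaller than $x$.
\end{proposition}

\myparagraph{Hypergraphs.}
Hyperedges are nonempty and may be repeated. The \emph{incidence graph} of a hypergraph $\cH$ joins each vertex to the edges containing it. In this graph, the family $\Tr(\cH)$ of minimal transversals consists of the minimal dominating sets of $E(\cH)$ that are contained in $V(\cH)$, and private neighbors are called \emph{private edges}. We put $\first(\cH)=\trim_{E(\cH)}(V(\cH))$.

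\myparagraph{Reverse search.}
We use the technique of Avis and Fukuda~\cite{AF96} in the following standard form.

\begin{proposition}\label{prop:reverse}
Suppose that the solutions form a rooted forest whose roots are the maximal independent sets, and that the parent and the list of children of a solution can be computed in polynomial time. Then the solutions can be listed with polynomial delay and space.
\end{proposition}

Indeed, the roots can be listed with polynomial delay and space~\cite{TIAS77}. Each tree is traversed depth-first without a stack, by recomputing parents and next siblings. Nodes of even depth are printed on entry and nodes of odd depth on exit~\cite{Uno03}. A constant number of moves then separates consecutive outputs, whatever the depth of the tree.

\section{Exchanges around a vertex}\label{sec:exchange}

In this section $G\in\cC$. We study how to change the part of a minimal dominating set that is needed only for the neighborhood of one vertex $q$. The first lemma says that the vertices of this part cannot interact away from $q$.

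\begin{lemma}\label{lem:separation}
Let $zsqs'z'$ be an induced path, and let $p\in N[z]\setminus N[q]$ and $p'\in N[z']\setminus N[q]$. Then $p\neq p'$, and no vertex $d\notin N[\{s,q,s'\}]$ satisfies $p,p'\in N[d]$.
\end{lemma}

\begin{proof}
The vertex $p$ is not adjacent to $s'$, since otherwise $p\ne z$ and $pzsqs'$ is a bad cycle. Likewise $p'$ is not adjacent to $s$. So if $p=p'$, then $d=p$ is a vertex as in the statement, and it suffices to show that no such $d$ exists.

Suppose that one does. The set $S=\{z,p,d,p',z'\}$ is connected, avoids $N[q]$, and contains no common neighbor of $s$ and $s'$. A shortest path from $s$ to $s'$ through $S$ thus has between two and five inner vertices. Together with $q$ it forms an induced cycle of length between five and eight, a contradiction.
\end{proof}

Fix a set $B$ and a vertex $q\notin B$. The \emph{core at $q$} of a minimal dominating set $X$ of $B$ is the set $K$ of those vertices of $X$ that have a private neighbor in $B\setminus N(q)$. A vertex $z$ is \emph{harmless} for $K$ if every $d\in K$ has a private neighbor, with respect to $K$, in $B\setminus(N(q)\cup N[z])$. A minimal dominating set of a set $\Delta$ is \emph{spread} if no edge joins private neighbors in $\Delta$ of two of its distinct vertices.

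\begin{lemma}\label{lem:exchange}
Let $X$ be a minimal dominating set of $B$ with $X\cap N[q]=\emptyset$. Let $K$ be its core at $q$, and put $Z=X\setminus K$ and $\Delta=B\setminus N[K]$.
\begin{enumerate}
\item[(a)] $Z$ is an independent minimal dominating set of $\Delta$. Its vertices are harmless for $K$, and their private neighbors in $\Delta$ lie in $N(q)$.
\item[(b)] If $Z$ is spread, then $\Delta\subseteq N(q)$.
\item[(c)] Suppose that $\Delta\subseteq N(q)$. Let $Z'$ be a spread minimal dominating set of $\Delta$ whose vertices are harmless for $K$ and lie outside $N[q]$. Then $K\cup Z'$ is a minimal dominating set of $B$ with core $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The private neighbors of $z\in Z$ in $\Delta$ with respect to $Z$ are its private neighbors in $B$ with respect to $X$. They exist and lie in $N(q)$, so $Z$ is independent by Proposition~\ref{prop:indep}. Harmlessness follows from the definition of $K$.

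(b) A vertex $p\in\Delta\setminus N(q)$ is dominated by $Z$ and is not a private neighbor, so it is dominated by two vertices $z,z'\in Z$. With their private neighbors $s,s'$ we get an induced path $zsqs'z'$, contradicting Lemma~\ref{lem:separation}.

(c) The set $K\cup Z'$ dominates $B$. Each vertex of $Z'$ has a private neighbor in $\Delta$, and has none in $B\setminus N(q)$ because $K$ dominates this set. Now let $d\in K$, and let $S\neq\emptyset$ be its set of private neighbors in $B\setminus N(q)$ with respect to $K$. Any two vertices $z,z'\in Z'$, with private neighbors $s,s'\in\Delta$, give an induced path $zsqs'z'$, and $d\notin N[\{s,q,s'\}]$. By Lemma~\ref{lem:separation}, at most one vertex of $Z'$ dominates a vertex of $S$. Being harmless, it does not dominate all of $S$. So $d$ keeps a private neighbor in $B\setminus N(q)$.
\end{proof}

We first apply this to hypergraphs. The next lemma implies the polynomial-delay theorem of~\cite{KKP18}, and we do not claim that consequence as new. We need the more explicit form below, in which each transversal can be recovered from a smaller one.

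\begin{lemma}\label{lem:hyper}
Let $\cH$ be a hypergraph with ordered vertices whose incidence graph has no induced $C_6$ or $C_8$. There is a map
\[
\prev\colon\Tr(\cH)\setminus\{\first(\cH)\}\to\Tr(\cH)
\]
with $\prev(T)\prec T$ for all $T$, such that $\prev(T)$ and the full preimage $\prev^{-1}(T')$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We define the map by induction on the number of vertices. For $t\in T\in\Tr(\cH)$, let $\lambda(t)$ be the largest value of $\min E$ over the private edges $E$ of $t$. Then $\lambda(t)\le t$. By Proposition~\ref{prop:trim}, equality holds for all $t\in T$ exactly when $T=\first(\cH)$.

For a vertex $q$, let $\cH_q$ consist of the vertices $v\ge q$ and the edges $E$ with $\min E\geq q$. For $Y\in\Tr(\cH_q)$ put
\[
\ext_q(Y)=\trim_{E(\cH)}\bigl(Y\cup\{v: v<q\}\bigr)\in\Tr(\cH).
\]
This transversal contains $Y$. Its vertices in $Y$ satisfy $\lambda(t)\geq q$, and its other vertices satisfy $\lambda(t)=t$.

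Given $T\ne\first(\cH)$, let $q=q(T)$ be the smallest value $\lambda(t)$ with $\lambda(t)<t$. As $q$ lies in a private edge of another vertex, $q\notin T$. Every $t\in T$ above $q$ has $\lambda(t)\ge q$, and every $t\in T$ below $q$ has $\lambda(t)=t$. So $Y=\{t\in T:t>q\}$ belongs to $\Tr(\cH_q)$, and $T=\ext_q(Y)$ by Proposition~\ref{prop:trim}.

Apply Lemma~\ref{lem:exchange} to $Y$ in the incidence graph of $\cH_q$. This graph lies in $\cC$, and the spread condition is automatic. We obtain a core $K$, the nonempty set $Z=\{t\in T:\lambda(t)=q\}$, and a family $\Delta$ of edges that all contain $q$. Let $\cH'$ be obtained by restricting the edges of $\Delta$ to the vertices above $q$ that are harmless for $K$. Then $Z\in\Tr(\cH')$, and the induction applies to $\cH'$. Define
\[
\prev(T)=\begin{cases}
\ext_q(K+q)&\text{if }Z=\first(\cH'),\\
\ext_q(K\cup\prev_{\cH'}(Z))&\text{otherwise.}
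\end{cases}
\]
By Lemma~\ref{lem:exchange}, both arguments of $\ext_q$ lie in $\Tr(\cH_q)$. The largest vertex of $T\triangle\prev(T)$ lies in $Z$, so $\prev(T)\prec T$. The computation makes at most one recursive call.

Now let $T'$ be given, and note that $\cH'$ depends only on $q$ and $K$. A preimage of the first kind is determined by $q$, since $K=\{t\in T':t>q\}$. For a preimage of the second kind, Lemma~\ref{lem:exchange}(c) shows that $q(T')=q$, and that $T'$ has the same core $K$, with $\prev_{\cH'}(Z)$ in place of $Z$. A single recursive call therefore finds all possible $Z$. We obtain at most $|V(\cH)|^2$ candidates in total, and we test each of them.
\end{proof}

\section{Ranking the edges}\label{sec:ranking}

In a graph with triangles, the sets $Z$ above need not be spread. We will see that the only obstacle is the \emph{long net}, which consists of a triangle $a_1a_2a_3$ and three disjoint pendant paths $a_ib_ic_i$. Long nets are always understood as induced subgraphs. The ordered pairs $(b_i,c_i)$ are the \emph{legs} of the net.

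A \emph{ranking} of $G$ is a linear order on $E(G)$, together with an orientation of each edge, with the following property. If an edge is oriented as $(y,c)$, then no long net has $(y,c)$ as a leg while its two other legs are smaller than $yc$. In a graph without long nets, any order and orientation form a ranking. We show that (house, hole)-free graphs have rankings too, starting with a standard observation.

\begin{lemma}\label{lem:fan}
Let $G$ be (house, hole)-free, let $P$ be an induced path, and let $v\notin P$. The distances along $P$ between consecutive neighbors of $v$ are either all equal to one or all equal to two.
\end{lemma}

\begin{proof}
A distance of three or more gives a hole. A distance of one next to a distance of two gives a house.
\end{proof}

\begin{lemma}\label{lem:pocket}
Let $G$ be (house, hole)-free and let $aa'a''$ be a triangle. Let $r\in N(a)\setminus N[\{a',a''\}]$, and let $p\notin N[a]$ be adjacent to exactly one of $a'$ and $a''$. Then $r$ has no neighbor in the component of $G-N[a]$ that contains $p$.
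\end{lemma}

\begin{proof}
Suppose otherwise. Take a shortest path $p_0\dots p_k$ in $G-N[a]$ from a vertex adjacent to exactly one of $a',a''$ to a neighbor of $r$. Say $p_0$ is adjacent to $a'$. With $p_{k+1}=r$ and $p_{k+2}=a$ we obtain an induced path in which every vertex except $p_0$ is adjacent to both or neither of $a',a''$. The vertex $a'$ is adjacent to $p_0$ and $a$ but not to $r$. By Lemma~\ref{lem:fan}, it is adjacent to $p_2$ and not to $p_1$. Then $a'p_0p_1p_2a''$ is a bad cycle.
\end{proof}

\begin{lemma}\label{lem:ranking}
Every (house, hole)-free graph has a ranking, and one can be computed in polynomial time.
\end{lemma}

\begin{proof}
For a nonempty set $F$ of edges, an \emph{$F$-net} is a long net whose three legs lie in $F$. We claim that some edge of $F$ has an orientation that is a leg of no $F$-net. The lemma follows: starting from $F=E(G)$, find such an oriented edge by exhaustive search, give it the largest remaining rank, delete it from $F$, and repeat.

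Suppose that the claim fails. For a labelled $F$-net, let $\Omega$ be the component of $G-N[a_2]$ containing $b_1$ and $c_1$, and let $C$ be the component of $G-N[\Omega]$ containing $a_2$. Choose the net and its labelling so that $|C|$ is maximum. By assumption there is another $F$-net, with vertices $a_i',b_i',c_i'$, such that $(b_1',c_1')=(c_1,b_1)$. Let $\Omega'$ be the component of $G-N[a_1']$ containing $b_2'$, and let $C'$ be the component of $G-N[\Omega']$ containing $a_1'$. By our choice, $|C'|\le|C|$.

The vertex $a_1'$ is adjacent to $c_1$ but not to $b_1$. By Lemma~\ref{lem:fan} on the path $a_2a_1b_1c_1$, it is not adjacent to $a_2$. Hence $a_1'\in\Omega$. Symmetrically, $a_1\notin N[\{a_2',a_3'\}]$.

We next show that $c_1,b_1,a_1\notin N[\Omega']$. Note that $N(\Omega')\subseteq N(a_1')$. For $c_1$, apply Lemma~\ref{lem:pocket} to the triangle $a_1'a_2'a_3'$ with $p=b_2'$ and $r=c_1$. It follows that $b_1\notin\Omega'$. As $b_1$ is not adjacent to $a_1'$, we get $b_1\notin N[\Omega']$, and so $a_1\notin\Omega'$. If $a_1$ is not adjacent to $a_1'$, this gives $a_1\notin N[\Omega']$. If it is, the same conclusion follows from Lemma~\ref{lem:pocket} with $r=a_1$.

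In particular $a_2\notin\Omega'$. The connected set $C$ contains $a_2$ and avoids $N[a_1']\subseteq N[\Omega]$. It therefore lies in a component of $G-N[a_1']$ other than $\Omega'$, and so it avoids $N[\Omega']$. Thus $C\cup\{a_1,b_1,c_1,a_1'\}$ is connected and avoids $N[\Omega']$, which means that it is contained in $C'$. Since $b_1\notin C$, we get $|C'|>|C|$, a contradiction.
\end{proof}

\section{Minimal dominating sets}\label{sec:algo}

Fix a graph $G\in\cC$ with a ranking. Order $V(G)$ arbitrarily, and declare every vertex smaller than every edge. Our goal is to build the forest required by Proposition~\ref{prop:reverse}.

\myparagraph{States.}
For an edge oriented as $(y,c)$, put
\[
B=V(G)\setminus N[\{y,c\}]\qquad\text{and}\qquad L=N(y)\setminus N[c].
\]
Here $y$ is the vertex to be flipped, and $L$ contains its possible replacements. The \emph{trace} of a set $X\subseteq V(G)\setminus\{y,c\}$ is
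\[
\tau(X)=X\cup E(G[X+c]).
\]
Traces are compared by $\prec$ and serve as our potential. For $x\in X$, let $\tp_X(x)$ be the largest element among $x$ and the edges of $\tau(X)$ incident with $x$. The set $X$ is \emph{light} if every edge of $\tau(X)$ is smaller than $yc$.

A \emph{state} is a triple $(y,c,X)$ in which $(y,c)$ is an oriented edge and $X$ is a light minimal dominating set of $B$. Its trace is $\tau(X)$. A solution $D$ \emph{carries} this state if $X=D\setminus\{y,c\}$. Every state is carried by some solution, because $X\cup\{y,c\}$ dominates $G$ and only $y$ and $c$ can be redundant in it. Conversely, if $(y,c)$ is the largest edge of $G[D]$ for a solution $D$, then $(y,c,D\setminus\{y,c\})$ is a state.

From now on we fix $(y,c)$.

\myparagraph{The local hypergraph.}
Let $q\in L$ and $U\subseteq V(G)$, and let $Y$ be a light minimal dominating set of $B\setminus U$ with $Y\cap N[q]=\emptyset$. Let $K$ be its core at $q$, and put
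\[
Z=Y\setminus K\qquad\text{and}\qquad\Delta=(B\setminus U)\setminus N[K].
\]
We call $(q,U,Y)$ a \emph{frame} if $Z\cap U=\emptyset$. In a frame, cores and harmlessness refer to $B\setminus U$. Let $R$ be the set of vertices $z\notin U\cup N[q]$ such that
\begin{itemize}
\item $z$ has a neighbor in $\Delta\cap N(q)$ and a neighbor in $K\cup\{y,c\}$; and
\item $z$ is harmless for $K$, and $K+z$ is light.
\end{itemize}
Let $\cH$ be the hypergraph on $R$ with one edge $N(s)\cap R$ for each $s\in\Delta$. We order its vertices by the value of $\tp_{K+z}(z)$. Note that $\cH$ and its order are determined by $q$, $U$, and $K$.

\begin{lemma}\label{lem:frame}
In a frame, $\Delta\subseteq N(q)$, $Z\in\Tr(\cH)$, and Lemma~\ref{lem:hyper} applies to $\cH$. If $Z\neq\first(\cH)$, then $Y^-=K\cup\prev(Z)$ is a light minimal dominating set of $B\setminus U$ with core $K$. Moreover, the largest element of $\tau(Y)\triangle\tau(Y^-)$ is $\tp_Y(z)$ for some $z\in Z$.
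\end{lemma}

\begin{proof}
A vertex $z\in Z$ with no neighbor in $Y\cup\{y,c\}$ would lie in $B\setminus U$ and be its own private neighbor, so it would belong to $K$. Together with Lemma~\ref{lem:exchange}(a), this shows that $Z\subseteq R$. We now prove the following.
\begin{quote}
$(\ast)$ Let $z,z'\in R$ and $s,s'\in\Delta\cap N(q)$, with $s\in N(z)\setminus N(z')$ and $s'\in N(z')\setminus N(z)$. Then neither $zz'$ nor $ss'$ is an edge.
\end{quote}
For $zz'$ this is Proposition~\ref{prop:indep}. Suppose that $ss'$ is an edge. Then $z$ is not adjacent to $y$, as $yzss'q$ would be bad. It is not adjacent to $c$ either, as $czsqy$ would be bad. So $z$ has a neighbor $d\in K$, and $d\notin N[\{q,s,s'\}]$. The vertex $d$ is adjacent to neither $z'$ nor $y$, as $dzss'z'$ or $dzsqy$ would be bad. It is not adjacent to $c$, as $dzsqyc$ would be an induced $C_6$. The symmetric statements hold for $z'$ and a neighbor $d'\in K$ of $z'$. In particular $d\ne d'$, and these two vertices are not adjacent, as $dzss'z'd'$ would be an induced $C_6$. We have found a long net with triangle $qss'$ and legs $(y,c)$, $(z,d)$, $(z',d')$. Since $K+z$ and $K+z'$ are light, this contradicts the ranking and proves~$(\ast)$.

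By~$(\ast)$, the set $Z$ is spread. Hence $\Delta\subseteq N(q)$ by Lemma~\ref{lem:exchange}(b), and $Z\in\Tr(\cH)$. Consider an induced cycle of length six or eight in the incidence graph of $\cH$. Any two of its vertices on the same side have incomparable neighborhoods on the cycle, so they are not adjacent in $G$ by~$(\ast)$. The cycle would thus be induced in $G$, which is impossible.

Let $Z'\in\Tr(\cH)$. It is spread and independent by~$(\ast)$. By Lemma~\ref{lem:exchange}(c), $K\cup Z'$ is a minimal dominating set of $B\setminus U$ with core $K$. By independence, its trace is the disjoint union of $\tau(K)$ and the sets $\tau(K+z)\setminus\tau(K)$ for $z\in Z'$. The remaining statements follow from this, from the order on $R$, and from $\prev(Z)\prec Z$.
\end{proof}

\myparagraph{Decreasing the trace.}
Let $(y,c,X)$ be a state. Unless stated otherwise, private neighbors are taken in $B$ with respect to $X$, and $\tp$ stands for $\tp_X$. Put $Q=L\setminus N[X]$. For $x\in X$, let $\mu(x)$ be the smallest $q\in Q$ such that $\{u\in Q:u\le q\}$ dominates all private neighbors of $x$, if there is such a $q$. We call $x$ \emph{threatened} if $\mu(x)$ exists and $\mu(x)<\tp(x)$.

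A \emph{swap} is a pair $(x,q)$ with $x\in X\cap N(y)$ and $q\in L\setminus X$ such that
\begin{itemize}
\item $N(q)\cap X=\{x\}$, and $x$ has no neighbor in $X\cap N(y)$; and
\item $q$ is adjacent to every private neighbor of $x$, and $q<\tp(x)$.
\end{itemize}

The next three lemmas cover all states. In each of them we recover $X$ by trying all values of at most two vertices. A wrong guess may produce a hypergraph or a set to which Lemma~\ref{lem:hyper} does not apply. This can be tested in polynomial time, and such guesses are discarded.

\begin{lemma}\label{lem:swap}
If $(y,c,X)$ has a swap, then a state $(y,c,X^-)$ with $\tau(X^-)\prec\tau(X)$ can be computed in polynomial time. Moreover, $X$ belongs to a list that can be computed from $(y,c,X^-)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $(x,q)$ be the lexicographically first swap. Put $U=N[x]$ and $Y=X-x$. Then $Y$ is a light minimal dominating set of $B\setminus U$ that avoids $N[q]$. Let $K$ be its core and $Z=Y\setminus K$. Each $z\in Z$ has a private neighbor $s_z\in N(q)\setminus N[x]$. If $z$ were adjacent to $x$, then $z\notin N(y)$ by the definition of a swap, and $zs_zqyx$ would be bad. So $(q,U,Y)$ is a frame.

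Suppose first that $Z\neq\first(\cH)$, and let $Y^-=K\cup\prev(Z)$. Put $X^-=Y^-$ if this set dominates $B$, and $X^-=Y^-+x$ otherwise. The vertices of $Y^-$ have private neighbors outside $N[x]$, so $X^-$ is a minimal dominating set of $B$. Neither $Z$ nor $\prev(Z)$ meets $N[x]$, so
\[
\tau(X)\triangle\tau(Y^-+x)=\tau(Y)\triangle\tau(Y^-).
\]
By Lemma~\ref{lem:frame}, $X^-$ is light and $\tau(X^-)\subseteq\tau(Y^-+x)\prec\tau(X)$.

Suppose now that $Z=\first(\cH)$, which includes the case $Z=\emptyset$. Put $X^-=K+q$. This set dominates $B\setminus U$ because $\Delta\subseteq N(q)$. Let $p\in B\cap U$ be non-adjacent to $q$. Then $p$ is a neighbor of $x$ but not a private one, so some $z\in Y$ dominates it. If $z\in Z$, then $qs_zzpx$ is a bad cycle. Thus $z\in K$, and $X^-$ dominates $B$. It is minimal, since the vertices of $K$ have private neighbors outside $N(q)$, and $q$ inherits those of $x$. Finally $\tau(X^-)=\tau(K)+q$ and $q<\tp(x)$. Hence $X^-$ is light and $\tau(X^-)\prec\tau(X)$.

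To recover $X$, guess $x$ and $q$. In the first case, $Y^-=X^--x$, the set $K$ is its core, and $Z\in\prev^{-1}(Y^-\setminus K)$. In the second case, $K=X^--q$ and $Z=\first(\cH)$. In both cases $X=(K\cup Z)+x$.
\end{proof}

A vertex may be threatened by several vertices of $Q$ together. To reduce to a single one, we set aside a set $P$ of smaller vertices, chosen so that it can be recognized after the step.

\begin{lemma}\label{lem:threat}
If $(y,c,X)$ has a threatened vertex and no swap, then the conclusions of Lemma~\ref{lem:swap} hold.
\end{lemma}

\begin{proof}
Let $q$ be the smallest value of $\mu$ on a threatened vertex. Then $X\cap N[q]=\emptyset$, and the choice of $q$ gives the following.
\begin{enumerate}
\item[(1)] No $x\in X$ has all its private neighbors dominated by vertices of $Q$ that are smaller than both $q$ and $\tp(x)$.
\end{enumerate}
Let $A=N(y)\setminus N[q]$, and call the components of $G[A]$ \emph{blocks}. We need two facts about $G$.
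\begin{enumerate}
\item[(2)] If $s\in B$ has a neighbor $v\in N(y)$, and $M\subseteq N(y)\setminus N[v]$ is connected, then $s$ is adjacent to all of $M$ or to none of it.
\item[(3)] If $z\notin N[\{y,q\}]$ has a neighbor $s\in B\cap N(q)$, then $z$ has no neighbor in $A$.
\end{enumerate}
For~(2), an edge $mm'$ of $G[M]$ with $m\in N(s)$ and $m'\notin N(s)$ would give the bad cycle $smm'yv$. For~(3), a neighbor $a\in A$ would give the bad cycle $zsqya$.

Call a block $M$ \emph{low} if it contains a vertex of $L$ that is smaller than $q$ and has no neighbor in $X\setminus N(y)$. Let $r(M)$ be the smallest such vertex, and put
\[
P=\{r(M): M\text{ is low and }X\cap M\subseteq\{r(M)\}\}.
\]
As $X\cap N(y)\subseteq A$, every neighbor of $r(M)$ in $X$ lies in $M$. So $P$ is an independent set of vertices smaller than $q$, it has no neighbor in $X\cup\{c,q\}$, and $P\setminus X\subseteq Q$.

\smallskip\noindent\emph{Claim 1. If $x\in X\setminus P$ has all its private neighbors in $N(P+q)$, then $x$ lies in no low block and $q<\tp(x)$.}

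Note that $x$ is not its own private neighbor, since it has no neighbor in $P+q$. Suppose that $x$ lies in a low block $M$, and let $u=r(M)$. We have $u\notin P$, for otherwise $x=u\in P$. So $P+q$ avoids $N[M]$, and by~(2) every private neighbor of $x$ is adjacent to all of $M$. It follows that $X\cap M=\{x\}$, and then $u\ne x$ because $u\notin P$.

Also $u<\tp(x)$. Otherwise $x$ would be smaller than $u$ and have no neighbor in $X+c$, contrary to the choice of $r(M)$. Now if $u$ is adjacent to $x$, then $(x,u)$ is a swap. If it is not, then $u\in Q$, contradicting~(1). Hence $x$ lies in no low block.

Finally, suppose that $\tp(x)<q$. Then $x<q$ and $x$ has no neighbor in $X+c$. As $x$ is not its own private neighbor, $x\notin B$. So $x\in L\cap A$ and its block is low, a contradiction. This proves Claim~1.

\smallskip\noindent\emph{Claim 2. Some $x\in X\setminus P$ has all its private neighbors in $N(P+q)$.}

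Take a threatened vertex $x$ with $\mu(x)=q$. Since $\tp(x)>q$, we have $x\notin P$. Some private neighbor $s$ of $x$ has $q$ as its smallest neighbor in $Q$. Let $s'$ be any private neighbor of $x$ that is not adjacent to $q$. It has a neighbor $q'<q$ in $Q$, and $q'$ is not adjacent to $s$. Both $s$ and $s'$ differ from $x$, which has no neighbor in $Q$.

The vertices $q$ and $q'$ are not adjacent, as $xsqq's'$ would be bad. Then $s$ and $s'$ are not adjacent, as $yqss'q'$ would be bad. Then $x$ is adjacent to $y$, as otherwise $xsqyq's'$ is an induced $C_6$. Thus $x,q'\in A$. Let $M$ be the block of $q'$. By~(2) applied to $s$ and $v=q$, we have $x\notin M$. By~(2) applied to $s'$ and $v=x$, the vertex $s'$ is adjacent to all of $M$, and therefore $X\cap M=\emptyset$. The block $M$ is low because of $q'$. So $r(M)$ belongs to $P$ and is adjacent to $s'$. This proves Claim~2.

\smallskip\noindent\emph{The new state.}
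Let $U$ be the union of $N[P]$ and all low blocks, and let $Y=X\setminus P$. Then $B\setminus U=B\setminus N(P)$, and $Y$ dominates this set. The private neighbors of $x\in Y$ in $B\setminus U$ with respect to $Y$ are its original private neighbors outside $N(P)$. There is at least one, by Claim~1 and~(1). So $Y$ is a light minimal dominating set of $B\setminus U$. Let $K$ be its core. The set $Z=Y\setminus K$ consists of the vertices of $Y$ whose original private neighbors all lie in $N(P+q)$. By the two claims, $(q,U,Y)$ is a frame, $Z\neq\emptyset$, and $\tp_Y(z)=\tp(z)>q$ for all $z\in Z$.

Put $Y^-=K+q$ if $Z=\first(\cH)$, and $Y^-=K\cup\prev(Z)$ otherwise. In both cases $Y^-$ is a light minimal dominating set of $B\setminus U$ that avoids $N[P]$. Also, the largest element of $\tau(Y)\triangle\tau(Y^-)$ lies in $\tau(Y)$ and exceeds $q$. In the first case these statements hold because $\emptyset\ne\Delta\subseteq N(q)$ and $\tau(Y^-)=\tau(K)+q$. In the second they follow from Lemma~\ref{lem:frame}. Define
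\[
X^-=\trim_B(Y^-\cup P).
\]
This is a minimal dominating set of $B$ that contains $Y^-$. We have
\[
\tau(X)=\tau(Y)\cup(X\cap P)\qquad\text{and}\qquad\tau(X^-)=\tau(Y^-)\cup(X^-\cap P).
\]
All vertices of $P$ are smaller than $q$, so $X^-$ is light and $\tau(X^-)\prec\tau(X)$.

\smallskip\noindent\emph{Recovering $X$.}
Guess $q$, and apply the definitions of low blocks, of $r$, and of $P$ with $X^-$ in place of $X$. Outside $N(y)$, the sets $X$ and $X^-$ differ only in vertices of $R$, and these have no neighbor in $A$ by~(3). So we obtain the same low blocks and the same vertices $r(M)$. Inside low blocks, $X$ and $X^-$ differ only in vertices of $P$. So we obtain the same set $P$.

We now know $U$ and $Y^-=X^-\setminus P$. If $q\in Y^-$, then $K=Y^--q$ and $Z=\first(\cH)$. Otherwise $K$ is the core of $Y^-$ and $Z\in\prev^{-1}(Y^-\setminus K)$. This leaves polynomially many candidates for $K\cup Z\cup P=X\cup P$. Finally $X=\trim_B(X\cup P)$, by~(1) and Proposition~\ref{prop:trim}.
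\end{proof}

When no vertex is threatened, we can flip $y$ without losing information.

\begin{lemma}\label{lem:flip}
If $(y,c,X)$ has no threatened vertex, then one can compute in polynomial time a solution $D'$ that is independent or carries a state of smaller trace. Moreover, $X=\trim_B(D'-c)$.
\end{lemma}

\begin{proof}
Let $I$ be the greedy maximal independent set of $G[Q]$, and let $W=X\cup I$. Since $V(G)=B\cup L\cup N[c]$, the set $W+c$ dominates $G$. A vertex of $W$ that is isolated in $G[W+c]$ is its own private neighbor in $V(G)$. Any other vertex $x\in W$ lies in $X$, and $\tp(x)$ is an edge. As $x$ is not threatened, it has a private neighbor in $B$ with no neighbor in $Q$. So only $c$ can be redundant in $W+c$, and one of $W$ and $W+c$ is a solution $D'$.

Every edge of $G[D']$ lies in $\tau(X)$. If there is one, let $e$ be the largest. Then $D'$ carries a state on $e$ whose trace has only elements smaller than $e$, and this trace is smaller than $\tau(X)$.

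As no vertex is threatened, each $x\in X$ has a private neighbor that is dominated by no vertex of $I$ smaller than $x$. Proposition~\ref{prop:trim} gives $X=\trim_B(W)$.
\end{proof}

We can now assemble the algorithm.

\begin{theorem}\label{thm:general}
Given a graph $G\in\cC$ and a ranking of $G$, the minimal dominating sets of $G$ can be listed with polynomial delay and space.
\end{theorem}

\begin{proof}
Let $D$ be a solution that is not independent. It carries between one and $|E(G)|$ states. Let $(y,c,X)$ be the one of smallest trace, with ties broken by the rank of $yc$, and put $\Phi(D)=\tau(X)$. If this state has a swap, apply Lemma~\ref{lem:swap}. If it has no swap but has a threatened vertex, apply Lemma~\ref{lem:threat}. In these two cases, the parent of $D$ is the $\prec$-smallest solution that carries $(y,c,X^-)$. In the remaining case, the parent is the solution given by Lemma~\ref{lem:flip}.

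The parent is computed in polynomial time, and it is independent or has a smaller value of $\Phi$. We thus obtain a forest whose roots are the maximal independent sets.

It remains to list the children of a solution $D'$. For each oriented edge $(y,c)$, compute the lists of Lemmas~\ref{lem:swap} and~\ref{lem:threat} for $X^-=D'\setminus\{y,c\}$, if this gives a state. Add $\trim_B(D'-c)$ if $D'-c$ dominates $B$. Every child of $D'$ has the form $X\cup J$ for some $(y,c)$, some $X$ obtained in this way, and some $J\subseteq\{y,c\}$. Among these polynomially many sets, keep one copy of each non-independent solution whose parent is $D'$. Proposition~\ref{prop:reverse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both classes are contained in $\cC$. In class~(i), a ranking is computed by Lemma~\ref{lem:ranking}. A graph of class~(ii) has no triangle and hence no long net, so any order and orientation form a ranking. Apply Theorem~\ref{thm:general}.
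\end{proof}

The argument for~(ii) applies to every graph of $\cC$ without a long net.

\section{Limitations}\label{sec:limits}

Known lower bounds rule out two further extensions. Under ETH, \transenum{} has no output-polynomial algorithm~\cite{KKW26}. By~\cite{KLMN14}, such an algorithm would follow from one for \domenum{} in cobipartite graphs. It would also follow from one that lists the minimal total dominating sets, or the minimal connected dominating sets, of split graphs.

A cobipartite graph has no induced $C_5$ and no three pairwise non-adjacent vertices, so it has no hole and no long net. Under ETH, the house therefore cannot be dropped from Theorem~\ref{thm:main}(i) or from Theorem~\ref{thm:general}. Split graphs are (house, hole)-free, so under ETH Theorem~\ref{thm:main}(i) has no analogue for total or connected domination.

\section{Discussion}\label{sec:discussion}

We have shown that polynomial delay and space for \domenum{} extend from chordal bipartite graphs to (house, hole)-free graphs, and to triangle-free graphs with no hole of length at most eight.

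The main open problem is still polynomial delay in all bipartite graphs. A natural next step is to forbid only one of $C_6$ and $C_8$. Lemma~\ref{lem:separation} uses both exclusions, so this needs a new way to control how several added vertices together take away private neighbors. We also ask whether the ranking can be removed from Theorem~\ref{thm:general}. This would place both parts of Theorem~\ref{thm:main} in one class defined by five forbidden induced subgraphs.

\end{document}
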